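\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slope}{sl}

\title[Local Discrepancy for Every Irrational Rotation]
{Equidistribution and Tilt of the Local Discrepancy for Every Irrational Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all irrational $\alpha$ for which the local discrepancy of
$\{j\alpha\}$ in $[0,\frac12)$ is equidistributed in $\frac12\Z$.
Dolgopyat and Sarig did this for $\alpha$ of bounded type. We show that their
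condition fails for almost every $\alpha$, although equidistribution holds.
We also describe the generic points of the cylinder map, and hence of the
linear flow on the infinite staircase, for every irrational angle and every
ergodic invariant Radon measure. This settles two problems of Dolgopyat and
Sarig: tilt is always exponential, and a single ratio limit implies genericity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local Bias in Weyl's Theorem}
This paper concerns the frequencies with which the error term in Weyl's
theorem takes its different values. Let $\T:=\R/\Z$ and $I:=[0,\frac12)$.
For $\alpha$ irrational and $x\in\T$, the \emph{local discrepancy} is
\[
D_N(\alpha,x+I):=\#\{0\le j<N: j\alpha\in x+I\}-\tfrac N2,
\qquad D_N(\alpha):=D_N(\alpha,I).
\]
We use the terminology of \cite{DS}. Suppose that the limits
\[
\rho(u,v):=\lim_{n\to\infty}
\frac{\#\{1\le N\le n: D_N=u\}}{\#\{1\le N\le n: D_N=v\}}
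\qquad(u,v\in\tfrac12\Z)
\]
all exist in $(0,\infty)$. Then $(D_N)$ is called \emph{equidistributed} if
$\rho\equiv1$, and \emph{tilted} otherwise. The tilt is \emph{exponential,
with parameter $t$}, if $\rho(u,v)=e^{t(u-v)}$.

The number $\beta:=2\alpha-1$ has a unique even continued fraction expansion
\[
\beta=[2m_0;2m_1,2m_2,\ldots],\qquad m_0\in\Z,\quad m_1,m_2,\ldots\in\Z\setminus\{0\},
\]
see \cite[Appendix A]{DS}. Put
\[
e_n:=\sum_{j=1}^n(-1)^j\sgn(m_j).
\]
Dolgopyat and Sarig proved \cite[Theorem 1.2]{DS} that if $\alpha$ has
\emph{bounded type}, then $D_N(\alpha)$ is equidistributed iff
\begin{equation}\label{e.DS}
e_n/n\longrightarrow0.
\end{equation}
The numbers of bounded type form a set of measure zero. Our purpose is to
treat all irrationals.

\subsection{Number-Theoretic Results}
Cut the word $(2m_1,\ldots,2m_n)$ between any two adjacent digits, except
where these digits form a pair $(2,-2)$ or $(-2,2)$. We call the pieces
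\emph{strings}. Thus a string is a single digit or a maximal word
$\pm(2,-2,2,\ldots)$. If the strings have lengths $L_1,L_2,\ldots$, let
\[
\Lambda_K(n):=\sum_i\min\{L_i,K\}\qquad(K\in\N).
\]
Since $\beta$ is irrational, its expansion does not end in an infinite string,
and so $\Lambda_K(n)\to\infty$ as $n\to\infty$. Our main theorem is the following.

\begin{thm}\label{t.main}
Let $\alpha$ be any irrational number. Then $D_N(\alpha)$ is equidistributed
in $\frac12\Z$ iff
\begin{equation}\label{e.main}
\liminf_{n\to\infty}\frac{n-|e_n|}{\Lambda_K(n)}\ge1\qquad\text{for every }K\in\N.
\end{equation}
\end{thm}

Since $\Lambda_K(n)\le n$, condition \eqref{e.DS} is always sufficient. If the
strings have bounded length, then $\Lambda_K(n)=n$ for large $K$, and
\eqref{e.main} reduces to \eqref{e.DS}. This covers bounded type, and it
allows unbounded digits $m_j$. Long strings change the answer. For instance,
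let the sequence $(-1)^jm_j$ consist of $2i$ terms $+1$ followed by $i$ terms
$-1$, for $i=1,2,\ldots$ in turn. Then $e_n/n\to\frac13$, but
$\Lambda_K(n)=O(K\sqrt n)$, so $D_N(\alpha)$ is equidistributed.
Equidistribution without \eqref{e.DS} is in fact the typical situation.

\begin{thm}\label{t.ae}
For Lebesgue almost every $\alpha$, the sequence $D_N(\alpha)$ is
equidistributed, and \eqref{e.DS} fails.
\end{thm}

For bounded type, tilt is always exponential \cite[Theorem 1.3]{DS}. The open
problem in \cite[\S1.2.2]{DS} asks whether other profiles $\rho$ occur for
other irrationals. They do not.

\begin{thm}\label{t.tilt}
For every irrational $\alpha$ and every $x\in\T$, if $D_N(\alpha,x+I)$ is
tilted, then it is exponentially tilted.
\end{thm}

\subsection{Dynamical Results}
Let $\tau:=1_I-1_{\T\setminus I}$, and let $T_\alpha(x,k):=(x+\alpha,k+\tau(x))$
be the cylinder map on $\T\times\Z$. Fix $x\in\T$ and write
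$T_\alpha^n(x,0)=(x+n\alpha,S_n)$ for $n\in\Z$. Then
$S_N=2D_N(\alpha,-x+I)$ for $N\ge1$. The \emph{histogram} of this walk is
\[
\ell_N(k):=\#\{1\le n\le N:S_n=k\}.
\]
The length and the center of its support are
\[
R_N:=\max_{1\le n\le N}S_n-\min_{1\le n\le N}S_n,\qquad
c_N:=\tfrac12\Bigl(\max_{1\le n\le N}S_n+\min_{1\le n\le N}S_n\Bigr).
\]

Put $\eps_1:=\sgn m_1$ and $\eps_j:=\sgn(m_{j-1}m_j)$ for $j\ge2$. Define
Laurent polynomials in $z^{1/2}$ by
\begin{equation}\label{e.Q}
Q_{-1}:=0,\quad Q_0:=1,\quad Q_n:=|m_n|\lambda Q_{n-1}+\eps_nQ_{n-2},
\qquad \lambda:=z^{1/2}+z^{-1/2}.
\end{equation}
The \emph{pressure} $\cP_n(\xi)$ is the logarithm of $Q_n$ at $z=e^\xi$.
By Lemma \ref{l.basic} below, for $n\ge1$ the derivative $\cP_n'$ is an odd
increasing bijection from $\R$ to $(-\frac n2,\frac n2)$. Define
$\xi_N\in[-\infty,\infty]$ by
\[
\cP'_{R_N}(\xi_N)=c_N,
\]
with $\xi_N:=+\infty$ if $c_N\ge R_N/2$ and $\xi_N:=-\infty$ if $c_N\le-R_N/2$.
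Thus $\xi_N$ depends on $x$ only through the running maximum and minimum of
the walk.

\begin{thm}\label{t.ratio}
Let $\alpha$ be irrational and $x\in\T$. Suppose $N_i\to\infty$ and
$\xi_{N_i}\to\xi\in[-\infty,\infty]$. If $k$ and $k+1$ both occur in
$(S_n)_{n\ge1}$, then
\[
\ell_{N_i}(k+1)/\ell_{N_i}(k)\longrightarrow e^{\xi}.
\]
If $\xi$ is finite, then every integer occurs infinitely often in $(S_n)_{n\ge1}$.
\end{thm}

For each $\xi\in\R$ there is an ergodic $T_\alpha$-invariant measure $\nu_\xi$
with $\nu_\xi(\T\times\{k\})=e^{\xi k}$ \cite{Na}, and every ergodic invariant
Radon measure is a multiple of some $\nu_\xi$ \cite{ANSS}. The point $(x,0)$
is \emph{$\nu_\xi$-generic} if
\[
\frac{\sum_{n=1}^Nh_1(T_\alpha^n(x,0))}{\sum_{n=1}^Nh_2(T_\alpha^n(x,0))}
\longrightarrow\frac{\nu_\xi(h_1)}{\nu_\xi(h_2)}
\]
for all non-negative $h_1,h_2\in C_c(\T\times\Z)$ with $\nu_\xi(h_2)>0$.

\begin{thm}\label{t.generic}
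For every irrational $\alpha$, every $x\in\T$ and every $\xi\in\R$, the
following are equivalent:
\begin{enumerate}
\item[(a)] $(x,0)$ is $\nu_\xi$-generic;
\item[(b)] $\xi_N\to\xi$;
\item[(c)] $\ell_N(k)/\ell_N(k')\to e^{\xi(k-k')}$ for all $k,k'\in\Z$;
\item[(d)] $\ell_N(k+1)/\ell_N(k)\to e^{\xi}$ for some $k\in\Z$.
\end{enumerate}
\end{thm}

The linear flow on the infinite staircase in direction $(\beta,1)$ is the
constant suspension of $T_\alpha$ \cite{HHW}. So Theorem \ref{t.generic}
describes its generic points in every irrational direction. The implication
(d)$\Rightarrow$(a) gives a positive answer to the open problem in
\cite[\S1.4.2]{DS}, which was posed for bounded type.

For $\xi=0$ the pressure can be eliminated from (b), and for $x=0$ the walk
can be eliminated.

\begin{thm}\label{t.allx}
For every irrational $\alpha$ and every $x\in\T$, the sequence
$D_N(\alpha,-x+I)$ is equidistributed iff
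\[
\liminf_{N\to\infty}\frac{R_N-2|c_N|}{\Lambda_K(R_N)}\ge1\qquad\text{for every }K\in\N.
\]
\end{thm}

\begin{cor}\label{c.origin}
Let $\alpha$ be irrational and $t\ne0$. Then $D_N(\alpha)$ is tilted with
parameter $t$ iff for all large $n$ the equation $\cP_n'(\eta_n)=e_n/2$ has a
solution, and $\eta_n\to t/2$.
\end{cor}

\subsection{Historical Context}
Ergodicity of $T_\alpha$ \cite{CK} gives equidistribution for almost every $x$,
but says nothing about a prescribed $x$. Avila, Dolgopyat, Duryev and Sarig
found the generic points for quadratic $\alpha$ \cite{ADDS}. The closest work
to ours is \cite{DS}. There, for bounded type, genericity is characterized by
a saddle point equation for a geometrically defined pressure, and condition
(b) above is modeled on that characterization. Expansions of ergodic integrals
for self-similar flows on abelian covers are obtained in \cite{ACRT}.

The renormalization of the generating functions of visits goes back to
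Aaronson and Keane \cite{AK}; see also \cite{ABN}. Ralston \cite{Ra} describes
the walk and its running extrema by substitutions, for all irrational angles.
A parameter $\lambda\ge2$ like the one in \eqref{e.Q} appears in Hooper's
description of the invariant measures \cite{Ho}.

We also borrow from knot theory. By a formula of Minkus \cite{Mi,Hos}, the
histogram of the walk for a rational angle gives, up to signs, the Alexander
polynomial of a two-bridge link. These polynomials are continuants \cite{KP},
and Banfield \cite{Ba} proved that they are log-concave, using the order
relations on sequences from \cite{GMTW}. Lemmas \ref{l.logconcave} and
\ref{l.convergents} are essentially these results. We prove them in the form
that we need.

\subsection{Overview of the Proof}
The proof in \cite{DS} rests on a local limit theorem for uniformly elliptic
Markov chains with bounded jumps, and this is where bounded type enters.
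We replace it by log-concavity, which needs no bounds on the digits.

In \S\ref{s.continuants} we show that $Q_n$ is log-concave, and that its
logarithmic slope varies slowly when $n$ is large. In \S\ref{s.pressure} we
compare $n-2\cP_n'(\xi)$ with $\Lambda_K(n)$. The main step is in
\S\ref{s.renormalization}: for all $\alpha$ and $x$, the histogram $\ell_N$ is
comparable, with absolute constants, to a multiple of the translate of
$Q_{R_N}$ which has the same support. In \S\ref{s.proofs} we turn this rough
comparison into exact ratio limits and deduce the theorems.

Subtracting an integer from $\alpha$, we assume from now on that $m_0=0$.

\section{Continuant Polynomials}\label{s.continuants}

We identify a Laurent polynomial $f=\sum f(k)z^k$ with its coefficient function
on $\frac12\Z$. Inequalities between polynomials are meant coefficientwise.
We call $f$ \emph{symmetric} if $f(k)=f(-k)$, and we write
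$\hat f(\xi):=\sum f(k)e^{\xi k}$. Let
$[i]:=z^{-(i-1)/2}(1+z+\cdots+z^{i-1})$ and $[0]:=0$. Then $[2]=\lambda$, and
for $i\ge1$,
\begin{equation}\label{e.bracket}
\lambda[i]=[i+1]+[i-1],\qquad [i+1]\le\lambda[i]\le2[i+1].
\end{equation}

\subsection{Pivots}

\begin{lem}\label{l.basic}
For $n\ge0$, the polynomial $Q_n$ is symmetric and non-negative, with support
$\{-\frac n2,-\frac n2+1,\ldots,\frac n2\}$. Moreover
$Q_{n-1}\le\frac12\lambda Q_n$, and
\begin{equation}\label{e.next}
\tfrac12|m_{n+1}|\lambda Q_n\le Q_{n+1}\le\tfrac32|m_{n+1}|\lambda Q_n.
\end{equation}
\end{lem}

\begin{proof}
We claim that $Q_n\ge z^{\pm1/2}Q_{n-1}\ge0$. This holds for $n=0$. If it holds
for $n$, then
\[
Q_{n+1}\ge\lambda Q_n-Q_{n-1}=z^{\pm1/2}Q_n+(z^{\mp1/2}Q_n-Q_{n-1})\ge z^{\pm1/2}Q_n.
\]
All the assertions follow from the claim and \eqref{e.Q}.
\end{proof}

Call an index $j\ge2$ \emph{parabolic} if $|m_j|=1$ and $\eps_j=-1$. Call every
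other index $j\ge1$ a \emph{pivot}. There are infinitely many pivots, because
there is no infinite string. For a pivot $j$, let
\[
(a_j,G_j):=\begin{cases}
(|m_j|,\ Q_{j-2})&\text{if }\eps_j=1\text{ or }j=1,\\
(|m_j|-1,\ \lambda Q_{j-1}-Q_{j-2})&\text{otherwise.}
\end{cases}
\]
Then $G_j$ is symmetric, $G_j\ne0$ for $j\ge2$, and
\begin{equation}\label{e.G}
Q_j=a_j\lambda Q_{j-1}+G_j,\qquad a_j\ge1,\qquad 0\le G_j\le\lambda Q_{j-1}.
\end{equation}

Let $j<j'=j+L$ be consecutive pivots. Put
\begin{equation}\label{e.Phi}
H:=(a_j-1)\lambda Q_{j-1}+G_j,\qquad \Phi_i:=[i+1]Q_{j-1}+[i]H\quad(i\ge0).
\end{equation}
Then $\Phi_0=Q_{j-1}$, $\Phi_1=Q_j$ and $\Phi_{i+1}=\lambda\Phi_i-\Phi_{i-1}$.
Therefore
\begin{equation}\label{e.run}
Q_{j-1+i}=\Phi_i\quad(0\le i\le L),\qquad G_{j'}\in\{\Phi_{L-1},\Phi_{L+1}\}.
\end{equation}
By \eqref{e.bracket} and \eqref{e.G},
\begin{equation}\label{e.box}
a_j[i+1]Q_{j-1}\le\Phi_i\le(2a_j+1)[i+1]Q_{j-1}\qquad(i\ge1).
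\end{equation}

\subsection{Log-Concavity}
Suppose $f,g\ge0$ are supported in the same coset of $\Z$. Write $f\preceq g$ if
$f(l)g(k)\le f(k)g(l)$ whenever $k<l$. This is the likelihood ratio order. It
is preserved by non-negative linear combinations in either argument, and
$f\preceq g\preceq h$ implies $f\preceq h$ when $g\neq0$. We call $f$
\emph{log-concave} if $f\preceq zf$. Equivalently, the support of $f$ has no
gaps and $f(k)^2\ge f(k-1)f(k+1)$.

Say that $g$ \emph{interlaces} a log-concave $f\ne0$ if
$z^{-1/2}f\preceq g\preceq z^{1/2}f$. If $f$ and $g$ are non-zero, then these
two inequalities alone imply that both are log-concave and that each
interlaces the other.

\begin{lem}\label{l.logconcave}
All the polynomials $Q_n$ and $G_j$ are log-concave.
\end{lem}

\begin{proof}
We show by induction over the pivots that $G_j$ interlaces $Q_{j-1}$. This is
trivial for $j=1$. Suppose it holds for $j$. The polynomials which interlace
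$Q_{j-1}$ form a convex cone containing $z^{\pm1/2}Q_{j-1}$, so $H$ interlaces
$Q_{j-1}$. Hence the polynomials
\[
C_{2k}:=z^kQ_{j-1},\qquad C_{2k+1}:=z^{k+1/2}H
\]
satisfy $C_k\preceq C_l$ for all $k\le l$. It follows that
\[
C_0+\cdots+C_{2i}\ \preceq\ C_0+\cdots+C_{2i+2}\ \preceq\ C_2+\cdots+C_{2i+2}.
\]
These sums equal $z^{i/2}\Phi_i$, $z^{(i+1)/2}\Phi_{i+1}$ and $z^{i/2+1}\Phi_i$.
So $\Phi_i$ and $\Phi_{i+1}$ are log-concave and interlace each other, for
every $i\ge0$. Now apply \eqref{e.run}.
\end{proof}

\subsection{Variance and Slopes}
For $f\ge0$, $f\ne0$, let $V_\xi(f):=(\log\hat f)''(\xi)$. This is the variance
of the probability distribution proportional to $f(k)e^{\xi k}$.

\begin{lem}\label{l.variance}
For every $\xi\in\R$, we have $V_\xi(Q_n)\to\infty$, and $V_\xi(G_j)\to\infty$
along the pivots. In particular,
\begin{equation}\label{e.gap}
\cP_n'(\eta')-\cP_n'(\eta)\longrightarrow\infty\qquad\text{whenever }\eta<\eta'.
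\end{equation}
\end{lem}

\begin{proof}
Write $V=V_\xi$. Variances add under products, and the variance of a mixture is
at least the weighted average of the variances. Also
\[
V([i])=\frac1{4\sinh^2(\xi/2)}-\frac{i^2}{4\sinh^2(i\xi/2)}
\]
increases with $i$ (at $\xi=0$ it equals $(i^2-1)/12$). So
$V([i])\ge v:=V(\lambda)>0$ for $i\ge2$.

For a pivot $j\ge2$, let $b_j:=\min\{V(Q_{j-1}),V(G_j)\}$. For $i\ge1$,
\[
\Phi_i=[i+1]Q_{j-1}+(a_j-1)\lambda[i]Q_{j-1}+[i]G_j.
\]
The first term has variance at least $b_j+v$, and so does the second if it is
non-zero. The third has variance at least $b_j$. Its weight is at most
$\frac23$, since $[i]G_j\le2[i+1]Q_{j-1}$. Thus $V(\Phi_i)\ge b_j+v/3$ for
$i\ge1$, and $V(\Phi_0)\ge b_j$.

Let $j<j'<j''$ be consecutive pivots. By \eqref{e.run}, $b_{j'}\ge b_j$ and
$V(Q_{j'-1})\ge b_j+v/3$. Applying the same bounds at $j'$ gives
\[
b_{j''}\ge\min\{V(Q_{j'-1}),\,b_{j'}+v/3\}\ge b_j+v/3.
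\]
So $b_j\to\infty$, and $V(Q_n)\ge b_j$ for $j\le n<j'$. Finally, \eqref{e.gap}
follows from Fatou's lemma.
\end{proof}

For a log-concave $f\neq0$ on $\Z$, define the \emph{slope}
$\slope_f(k):=\log(f(k+1)/f(k))$ on the support of $f$. Set it equal to
$+\infty$ to the left of the support and to $-\infty$ to the right. The slope
is non-increasing.

\begin{lem}\label{l.slope}
Let $\eta<\eta'$ and $T\in\N$. If $n$ is large enough and $f$ is any translate
of $Q_n$ or of $G_n$ supported in $\Z$, then:
\begin{enumerate}
\item If $\slope_f(k)\le\eta$, then $\slope_f(i)<\eta'$ for all $i\ge k-T$.
\item If $\sum_kkf(k)e^{-\eta'k}\ge0$, then $\slope_f(k)>\eta$ for all $k\le T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\slope_f(k)\le\eta$ and $\slope_f(k-T)\ge\eta'$. Let
$\xi:=(\eta+\eta')/2$. Then $f(i)e^{-\xi i}$ decreases by a factor of at least
$e^{(\eta'-\eta)/2}$ at each step away from $[k-T,k]$. So $V_{-\xi}(f)$ is
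bounded in terms of $T$ and $\eta'-\eta$. For large $n$ this contradicts
Lemma \ref{l.variance}.

(2) Fix $\eta_1\in(\eta,\eta')$, let $\rho:=e^{\eta_1-\eta'}<1$, and fix an
integer $T'>\sum_{i\ge1}i\rho^i$. Put $\tilde f(i):=f(i)e^{-\eta'i}$. Suppose
$\slope_f(T)\le\eta$. By (1), if $n$ is large then $\slope_f(i)<\eta_1$ for all
$i\ge-T'$, so $\tilde f(i+1)\le\rho\tilde f(i)$ for these $i$. If
$\tilde f(-T')=0$, the support of $f$ lies to the left of $-T'$. Otherwise
\[
\sum_ii\tilde f(i)\le\tilde f(-T')\Bigl(-T'+\sum_{i\ge1}i\rho^i\Bigr)<0.
\]
In both cases the hypothesis of (2) fails.
\end{proof}

\section{The Pressure Function}\label{s.pressure}

\begin{prop}\label{p.pressure}\
\begin{enumerate}
\item For all $K\in\N$ and $\delta>0$ there is $\xi>0$ such that
$n-2\cP_n'(\xi)\ge(1-\delta)\Lambda_K(n)$ for all $n$.
\item For every $\xi>0$ there are $K\in\N$ and $\delta>0$ such that
$n-2\cP_n'(\xi)\le(1-\delta)\Lambda_K(n)$ for all $n$.
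\end{enumerate}
\end{prop}

\begin{proof}
Fix $n$ and $\xi>0$. In this proof all polynomials are evaluated at $z=e^\xi$.
Let $w:=e^{-\xi/2}$ and $s:=w^{-1}-w$, so that $\lambda=w+w^{-1}$ and
$d\lambda/d\xi=s/2$.

Let $Q_{a,b}$ be the continuant defined as in \eqref{e.Q} from the digits
$m_a,\ldots,m_b$, with $Q_{a,a-1}=1$ and $Q_{a,a-2}=0$. Put
$g_j^-:=Q_{1,j-2}/Q_{1,j-1}$ and $g_j^+:=Q_{j+2,n}/Q_{j+1,n}$. Then
$g_1^-=g_n^+=0$, and
\begin{equation}\label{e.g}
g_{j+1}^-=\frac1{|m_j|\lambda+\eps_jg_j^-},\qquad
g_{j-1}^+=\frac1{|m_j|\lambda+\eps_{j+1}g_j^+}.
\end{equation}
By induction, $0\le g_j^\pm\le w$. Euler's identity for continuants reads
\[
Q_n=Q_{1,j-1}Q_{j+1,n}\,\bigl(|m_j|\lambda+\eps_jg_j^-+\eps_{j+1}g_j^+\bigr).
\]
In particular, the derivative of $Q_n$ with respect to its $j$-th entry
$|m_j|\lambda$ is $Q_{1,j-1}Q_{j+1,n}$. Hence
\[
2\cP_n'(\xi)=\sum_{j=1}^n\gamma_j,\qquad
\gamma_j:=\frac{|m_j|\,s}{|m_j|\lambda+\eps_jg_j^-+\eps_{j+1}g_j^+}.
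\]

Suppose the string containing the $j$-th digit has $h_j^-$ digits before it and
$h_j^+$ digits after it. Let $h_j:=\min\{h_j^-,h_j^+\}$. Then
$\#\{j\le n:h_j<K\}=\Lambda_{2K}(n)$. We need three estimates.

\smallskip
\noindent\emph{(i) $\kappa\le\gamma_j\le1$, where $\kappa:=s/(\lambda+2)$.}
Indeed, the denominator of $\gamma_j$ lies between $|m_j|(\lambda-2w)=|m_j|s$
and $|m_j|(\lambda+2)$.

\smallskip
\noindent\emph{(ii) $\gamma_j\le(h_j+2)s$.}
If $|m_j|\ge2$, the denominator is at least $2|m_j|-2\ge|m_j|$. If $|m_j|=1$,
it is at least $u_j^-+u_j^+$, where $u_j^-:=1+\eps_jg_j^->0$ and
$u_j^+:=1+\eps_{j+1}g_j^+>0$. So it suffices to show $1/u_j^\pm\le h_j^\pm+2$.
If $h_j^-=0$, then $j=1$, or $\eps_j=1$, or $|m_{j-1}|\ge2$ and
$g_j^-\le\frac13$. In each case $u_j^-\ge\frac23$. If $h_j^-\ge1$, then
$\eps_j=-1$, and $g_j^-\le1/(1+u_{j-1}^-)$ by \eqref{e.g}. This gives
$1/u_j^-\le1+1/u_{j-1}^-$, and the bound follows by induction. The argument for
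$u_j^+$ is symmetric.

\smallskip
\noindent\emph{(iii) If $h_j\ge1$, then $1-\gamma_j\le2w^{2h_j-1}/s$.}
Here the denominator is $s+(w-g_j^-)+(w-g_j^+)$. The map
$\phi(g):=1/(\lambda-g)$ satisfies
\[
w-\phi(g)=w\,\phi(g)\,(w-g)\le w^2(w-g)\qquad(0\le g\le w).
\]
By \eqref{e.g}, $g_j^\pm$ is obtained from a point of $[0,w]$ by $h_j^\pm-1$
applications of $\phi$. So $w-g_j^\pm\le w^{2h_j-1}$, and (iii) follows.

\smallskip
Now $n-2\cP_n'(\xi)=\sum_j(1-\gamma_j)$. By (i) and (ii), this sum is at least
$(1-(K+1)s)\Lambda_{2K}(n)$. Since $s\to0$ as $\xi\to0$ and
$\Lambda_{2K}\ge\Lambda_K$, this proves (1).

There are at most $\Lambda_{2K}(n)$ strings, and in each of them $h_j$ takes
each value at most twice. By (i) and (iii),
\[
n-2\cP_n'(\xi)\le\Bigl(1-\kappa+\frac4s\sum_{h\ge K}w^{2h-1}\Bigr)\Lambda_{2K}(n).
\]
For large $K$ the bracket is less than $1-\kappa/2$. This proves (2).
\end{proof}

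\section{Renormalization}\label{s.renormalization}

Let $\theta:=2\alpha=1+\beta$ and $y:=2x$. The steps of the walk are
$S_{n+1}-S_n=(-1)^{\lfloor y+n\theta\rfloor}$.

\subsection{Rational Angles}
Let $v=(p,q)$ be a primitive integer vector with $q\ge1$, and let
$\bar v:=p/q$. We call $v$ \emph{odd} or \emph{even} according to the parity of
$p$. Consider the word
\[
W_v:=\bigl((-1)^{\lfloor i\bar v\rfloor}\bigr)_{i=1}^{q-1},
\]
with partial sums $0=s_0,s_1,\ldots,s_{q-1}$. Put $e(v):=s_{q-1}$ and
$\Delta_v:=\sum_{i=0}^{q-1}z^{s_i}$. We have
$\lfloor(q-i)\bar v\rfloor=p-1-\lfloor i\bar v\rfloor$ for $0<i<q$. So if $v$ is
even, then $e(v)=0$. If $v$ is odd, then $W_v$ is a palindrome, and
\[
F_v:=z^{-e(v)/2}\Delta_v
\]
is symmetric.

Vectors $v=(p,q)$ and $v'=(p',q')$ are \emph{neighbors} if $|p'q-pq'|=1$. Every
fraction strictly between $\bar v$ and $\bar v'$ then has denominator at least
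$q+q'$. Hence, for every $\vartheta$ strictly between $\bar v$ and $\bar v'$,
\begin{equation}\label{e.floor}
\lfloor i\vartheta\rfloor=\lfloor i\bar v\rfloor\quad(0<i<q),\qquad
\lfloor i\vartheta\rfloor=\lfloor i\bar v'\rfloor\quad(0<i<q').
\end{equation}

\begin{lem}\label{l.mediant}
Let $v$ be odd. If $u$ is an odd neighbor and $w$ is an even neighbor of $v$, then
\begin{gather}
e(u)-e(v)=\sgn(\bar v-\bar u),\label{e.end}\\
F_{u+2v}=F_u+\lambda F_v,\qquad F_{v+2w}=\lambda F_{v+w}-F_v.\label{e.skein}
\end{gather}
\end{lem}

\begin{proof}
Let $(p,q)$ and $(p',q')$ be neighbors with $p/q<p'/q'$. We use primes to mark
the objects attached to $(p',q')$ and double primes for $(p+p',q+q')$. Let
$r:=(p+p')/q''$. Then $qr=p+1/q''$ and $q'r=p'-1/q''$. For $0<i<q''$, the number
$ir$ is not an integer, and $ir+1/q''$ is an integer only for $i=q'$. Together
with \eqref{e.floor}, this gives two factorizations:
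\[
W''=\bigl(W,\ (-1)^p,\ (-1)^pW'\bigr)=\bigl(W',\ -(-1)^{p'},\ (-1)^{p'}W\bigr).
\]

If $p$ and $p'$ are odd, the first one gives $0=e''=e-1-e'$, which is
\eqref{e.end}. It also gives
$\Delta''=\Delta+z^{e-1}\Delta'|_{z\to1/z}=\Delta+\Delta'$. Thus
\begin{equation}\label{e.oddodd}
\Delta_{u+v}=\Delta_u+\Delta_v.
\end{equation}
If $p$ is even we use the first factorization, and if $p'$ is even we use the
second. With $\varsigma:=\sgn(\bar v-\bar w)$, both cases read
\begin{equation}\label{e.evenodd}
\Delta_{v+w}=\Delta_w+z^{\varsigma}\Delta_v,\qquad e(v+w)=e(v)+\varsigma.
\end{equation}

Take $w=u+v$ in \eqref{e.evenodd}. By \eqref{e.oddodd} and \eqref{e.end},
$\Delta_{u+2v}=\Delta_u+(1+z^\varsigma)\Delta_v$ and
$e(u+2v)=e(v)+\varsigma=e(u)$. This is the first identity in \eqref{e.skein}.
For the second, apply \eqref{e.evenodd} to $v$ and to $v+w$, with the same
$\varsigma$, and eliminate $\Delta_w$. We get
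$\Delta_{v+2w}=(1+z^\varsigma)\Delta_{v+w}-z^\varsigma\Delta_v$. Now divide by
$z^{e(v)/2+\varsigma}$.
\end{proof}

\subsection{Convergents}
Define $v_j=(p_j,q_j)$ by
\[
v_{-1}:=(1,0),\qquad v_0:=(1,1),\qquad v_j:=2|m_j|v_{j-1}+\eps_jv_{j-2}.
\]
All $p_j$ are odd, the $q_j$ increase strictly, and induction gives
\begin{equation}\label{e.det}
p_{j-1}q_j-p_jq_{j-1}=(-1)^j\sgn m_j\qquad(j\ge1).
\end{equation}
Let $t_j:=|[2m_j;2m_{j+1},\ldots]|$. Then $t_j>1$ and
$t_j=2|m_j|+\eps_{j+1}/t_{j+1}$. Since $\theta=1+\eps_1/t_1$, induction gives
\begin{equation}\label{e.theta}
(\theta,1)\ \text{ is a positive multiple of }\ t_jv_{j-1}+\eps_jv_{j-2}\qquad(j\ge1).
\end{equation}
For a pivot $j\ge2$, put $A_j:=v_{j-1}$. Put $B_j:=v_{j-2}$ if $\eps_j=1$, and
$B_j:=2v_{j-1}-v_{j-2}$ if $\eps_j=-1$. Then $A_j$ and $B_j$ are odd neighbors,
and $v_j=2a_jA_j+B_j$.

\begin{lem}\label{l.convergents}
We have $F_{v_n}=Q_n$ and $e(v_n)=e_n$ for $n\ge0$, and $F_{B_j}=G_j$ for pivots
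$j\ge2$. If $x=0$, then
\begin{equation}\label{e.exact}
\ell_{q_n}=z^{1+e_n/2}\,Q_n\qquad(n\ge1).
\end{equation}
\end{lem}

\begin{proof}
Clearly $F_{v_0}=1$ and $e(v_0)=0$. The word $W_{v_1}$ has length $2|m_1|-1$ and
alternating signs, so $F_{v_1}=|m_1|\lambda$. Let $j\ge2$. The second identity in
\eqref{e.skein}, with $v=v_{j-2}$ and $w=v_{j-1}-v_{j-2}$, gives by induction
\[
F_{2v_{j-1}-v_{j-2}}=\lambda Q_{j-1}-Q_{j-2}.
\]
This shows that $F_{v_j}=Q_j$ if $j$ is parabolic, and that $F_{B_j}=G_j$ if $j$
is a pivot. In the latter case, $a_j$ applications of the first identity give
$F_{v_j}=G_j+a_j\lambda Q_{j-1}=Q_j$. The formula for $e(v_n)$ follows from
\eqref{e.end} and \eqref{e.det}.

By \eqref{e.theta} with $j=n+1$, the number $\theta$ lies strictly between
$\bar v_n$ and the fraction of one of its neighbors $v_{n-1}$, $v_n-v_{n-1}$.
So if $x=0$, then $S_1=1$, and by \eqref{e.floor} the next $q_n-1$ steps form
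the word $W_{v_n}$. This is \eqref{e.exact}.
\end{proof}

\subsection{Blocks}
Fix a pivot $j\ge2$. By \eqref{e.theta}, $(\theta,1)$ is a positive multiple of
\begin{equation}\label{e.t}
tA_j+B_j,\qquad\text{where }t:=2a_j+\eps_{j+1}/t_{j+1}>1.
\end{equation}
Let $q_B$ be the second coordinate of $B_j$. Note that $q_B<2q_{j-1}$.

\begin{lem}\label{l.blocks}
For every $x$, the time axis $\Z$ can be partitioned into intervals of length
$q_{j-1}$ (\emph{$A$-blocks}) and of length $q_B$ (\emph{$B$-blocks}) with the
following properties.
\begin{enumerate}
\item The histogram of $(S_n)$ over a block is $z^cQ_{j-1}$ for an $A$-block and
$z^cG_j$ for a $B$-block. We call $c\in\frac12\Z$ the \emph{center} of the block.
\item Each block has a \emph{direction} $\omega=\pm1$. Let $c^+,\omega^+$ be the
center and direction of the next block. If the two blocks have different types,
then $\omega^+=\omega$ and $c^+-c=\omega^+/2$. If they have the same type, then
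$\omega^+=-\omega$ and $c^+-c=\omega^+$.
\item Call the $A$-blocks between two successive $B$-blocks a \emph{run}. The
number of blocks in any $h$ successive runs differs from $ht$ by less than $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=(p,q)$ and $v'=(p',q')$ be $A_j$ and $B_j$, ordered so that
$\bar v<\theta<\bar v'$. Put $d:=q\theta-p$ and $d':=p'-q'\theta$. We use the
classical description of the first return of the rotation by $\theta$ to the arc
$U:=[-d',d)$ of $\R/\Z$. A point $u\in[-d',0)$ first returns at time $q$, to
$u+d$. A point $u\in[0,d)$ first returns at time $q'$, to $u-d'$.

For $0<i<q$, the interval $[-d',0)+i\theta$ therefore contains no integer, and
$i\theta\notin\Z$. By \eqref{e.floor},
$\lfloor u+i\theta\rfloor=\lfloor i\theta\rfloor=\lfloor i\bar v\rfloor$ for
$u\in[-d',0)$. Likewise $\lfloor u+i\theta\rfloor=\lfloor i\bar v'\rfloor$ for
$u\in[0,d)$ and $0<i<q'$.

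The blocks are the intervals $\{n+1,\ldots,n^+\}$, where $n<n^+$ are successive
times at which $y+n\theta\in U+\Z$. Write $y+n\theta=M+u$ with $M\in\Z$ and
$u\in U$, and let $\sigma:=(-1)^M$. If $u<0$, the block has type $v$ and we put
$\chi:=-1$. Otherwise it has type $v'$ and we put $\chi:=1$. The direction is
defined by $\omega:=S_{n+1}-S_n=\chi\sigma$. The remaining steps in the block
form the word $\sigma W_v$ or $\sigma W_{v'}$. Since $F_v$ and $F_{v'}$ are
symmetric, Lemma \ref{l.convergents} gives (1), with
\[
c=S_n+\sigma(\chi+e/2),\qquad S_{n^+}=c+\sigma e/2.
\]
Here $e$ is $e(v)$ or $e(v')$, according to the type.

Since $p$ and $p'$ are odd, $\sigma^+=-\sigma$. By \eqref{e.end},
$e-e^+=(\chi^+-\chi)/2$. Therefore
\[
c^+-c=\sigma\Bigl(\frac{e-e^+}2-\chi^+\Bigr)
=\sigma\Bigl(\frac{\chi^+-\chi}4-\chi^+\Bigr),\qquad\omega^+=-\sigma\chi^+.
\]
This is (2).

Let $d_A$ be the distance by which $u$ moves along an $A$-block. By \eqref{e.t},
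along a $B$-block it moves by $td_A$ in the opposite direction. A $B$-block
begins exactly when $u$ lies in a certain half-open interval of length $d_A$.
Comparing the values of $u$ at the beginning of two $B$-blocks gives (3).
\end{proof}

By (3), every run has $2a_j-1$, $2a_j$ or $2a_j+1$ blocks. In particular, no two
$B$-blocks are adjacent.

\subsection{The Shape of the Histogram}
For non-negative $f$ and $g$, write $f\lesssim g$ if
\[
f(k)\le C\sum_{|i-k|\le C}g(i)\qquad\text{for all }k\in\tfrac12\Z,
\]
where $C$ is an \emph{absolute} constant. Write $f\approx g$ if there is a number
$m>0$, which may depend on everything, such that $f\lesssim mg$ and
$mg\lesssim f$. These relations are transitive (with a larger $C$), and they are
preserved when both sides are multiplied by a non-negative polynomial. If
$f\approx g$, then the endpoints of the supports of $f$ and $g$ differ by $O(1)$.
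In this subsection all implied constants are absolute.

\begin{prop}\label{p.shape}
For every $x$ we have $R_N\to\infty$, and for all large $N$,
\[
\ell_N\approx z^{c_N}Q_{R_N}.
\]
\end{prop}

\begin{proof}
Choose consecutive pivots $2\le j<j'=j+L$ with $4q_{j-1}\le N<4q_{j'-1}$, and
write $a:=a_j$. Use the blocks of Lemma \ref{l.blocks} for the pivot $j$. Let
$\mu:=\sum z^c$, summed over the blocks which meet $[1,N]$. Let $J$ be the convex
hull of their centers, $|J|$ its length, and $1_J$ the indicator of
$J\cap\frac12\Z$.

\smallskip
\noindent\emph{Step 1: $\ell_N\approx\mu Q_{j-1}$.}
If $[1,N]$ contained no entire $A$-block, it would meet at most two $A$-blocks
and one $B$-block, and we would have $N<4q_{j-1}$. So it contains an $A$-block.
In particular $R_N\ge j-1$, whence $R_N\to\infty$.

Let $\mu_0:=\sum z^c$, summed over the $A$-blocks contained in $[1,N]$. Every
block which meets $[1,N]$ is at most two places away from such an $A$-block. By
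Lemma \ref{l.blocks}(2), $\mu\lesssim\mu_0$. Since $G_j\le\lambda Q_{j-1}$, we
have $\mu_0Q_{j-1}\le\ell_N\lesssim\mu Q_{j-1}$, and Step 1 follows.

\smallskip
\noindent\emph{Step 2: $\mu\approx1_J$.}
Consider a $B$-block with center $c$ and direction $\omega$. By Lemma
\ref{l.blocks}(2), the centers in the following run alternate between
$c+\omega/2$ and $c-\omega/2$. If the run has odd length, the next $B$-block has
center $c+\omega$ and direction $\omega$. If the run has even length, the next
$B$-block has center $c-\omega$ and direction $-\omega$. Thus the centers of the
$B$-blocks perform a nearest neighbor walk, which turns only at even runs.

If fewer than two $B$-blocks meet $[1,N]$, then $|J|=O(1)$ and the claim is
trivial. Suppose that $h+1\ge2$ of them meet $[1,N]$. The $h$ runs between them
each contain at least $a$ blocks, so $a1_J\lesssim\mu$. Let $E$ be the number of
even runs among these $h$. We claim that $E\le13$. Given this, the centers of our
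$B$-blocks visit each site $O(1)$ times. Every run has at most $3a$ blocks, so
$\mu\lesssim a1_J$, as required.

A run and a $B$-block together have length at least
\[
(2a-1)q_{j-1}+q_B=q_j-q_{j-1}=:D\ge q_{j-1}.
\]
The indices strictly between $j$ and $j'$ are parabolic, so
$q_{j'-1}=q_{j-1}+LD\le(L+1)D$. Hence $(h-1)D\le N<4(L+1)D$, and $h\le4L+4$. This
proves the claim for $L=1$.

Suppose $L\ge2$. Then $\eps_{j+1}=-1$ and $t=2a-1/t_{j+1}$, so the runs have
length $2a-1$ or $2a$. By Lemma \ref{l.blocks}(3), $E<h(1-1/t_{j+1})+1$. For
$j+1\le i\le j'-2$ we have $t_i=2-1/t_{i+1}$, that is,
\[
\frac1{t_i-1}=1+\frac1{t_{i+1}-1}.
\]
So $1/(t_{j+1}-1)>L-2$, and $1-1/t_{j+1}<1/(L-1)$. Therefore
$E<(4L+4)/(L-1)+1\le13$.

\smallskip
\noindent\emph{Step 3: $|J|\le L+O(1)$.}
By Steps 1 and 2, $\ell_N\approx1_JQ_{j-1}$, so $R_N=j+|J|+O(1)$. Now use the
blocks for the pivot $j'$. Since $N<4q_{j'-1}$, only $O(1)$ of them meet $[1,N]$.
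Successive centers differ by at most $1$, and the supports of $Q_{j'-1}$ and
$G_{j'}$ have length at most $j'$. So $R_N\le j'+O(1)$, and Step 3 follows.

\smallskip
By Step 3, there are $0\le i\le L$ and $c\in\frac12\Z$ with
$1_J\approx z^c[i+1]$. By \eqref{e.run} and \eqref{e.box},
\[
\ell_N\approx z^c[i+1]Q_{j-1}\approx z^cQ_{j-1+i}.
\]
Comparing supports gives $c=c_N+O(1)$ and $j-1+i=R_N+O(1)$. Since
$Q_{n+1}\approx Q_n$ by \eqref{e.next}, the proposition follows.
\end{proof}

\section{Proofs of the Main Results}\label{s.proofs}

\subsection{Ratio Limits (Theorem \ref{t.ratio})}
We use the following known fact; see \cite[Lemma 1]{Hu} together with
\cite[Sublemma 1.2]{ANSS}. For every irrational $\alpha$, there are infinitely
many $q\in\N$ such that
\begin{equation}\label{e.legendre}
\sum_{i=0}^{q-1}\tau(u+i\alpha)=\pm1\qquad\text{for all }u\in\T.
\end{equation}

\begin{lem}\label{l.recurrence}
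If $k-1$ and $k+1$ occur in $(S_n)_{n\ge1}$, then $k$ occurs infinitely often.
If $k$ and $k+1$ occur, then $\ell_N(k)+\ell_N(k+1)\to\infty$.
\end{lem}

\begin{proof}
Suppose $S_{n_1}=k-1$ and $S_{n_2}=k+1$. For $q$ as in \eqref{e.legendre}, we
have $S_{n_1+q}\le k\le S_{n_2+q}$. So $k$ occurs at a time between $n_1+q$ and
$n_2+q$. The second assertion follows from the first, because the values of the
walk form an infinite interval of integers.
\end{proof}

\begin{prop}\label{p.onesided}
Let $\eta<\eta^*$, $k\in\Z$ and $\delta>0$. There is a constant $b$ such that for
all large $N$ with $\xi_N\ge\eta^*$,
\[
\ell_N(k+1)\ge e^{\eta}\bigl((1-\delta)\ell_N(k)-b\bigr).
\]
\end{prop}

\begin{proof}
Fix $\eta<\eta_1<\eta_2<\eta^*$. Let $C_0\in\N$ be the constant implicit in
Proposition \ref{p.shape}. Write
\[
\ell:=\ell_N,\qquad f:=z^{c_N}Q_{R_N},\qquad\Sigma:=\sum_{i=k-2C_0}^k\ell(i).
\]
The constants $C_1,C_2,C_3$ below depend only on $\eta,\eta_1,\eta_2$.

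\smallskip
\noindent\emph{Step 1: Decay to the left.}
The distribution proportional to $f(i)e^{-\eta^*i}$ has mean
$c_N-\cP_{R_N}'(\eta^*)\ge0$. By Lemma \ref{l.slope}(2), if $N$ is large then
$f(i+1)\ge e^{\eta_2}f(i)$ for all $i\le k$. By Proposition \ref{p.shape}, for
some $m>0$,
\[
\ell(i)\le C_0m\sum_{|l-i|\le C_0}f(l)\quad\text{for all }i,\qquad
mf(k-C_0)\le C_0\Sigma.
\]
Combining these bounds, we get
\begin{equation}\label{e.left}
\ell(i)\le C_1e^{-\eta_2(k-i)}\,\Sigma\qquad(i\le k).
\end{equation}
(For $i\ge k-2C_0$ this is trivial.)

\smallskip
\noindent\emph{Step 2: Most blocks have the right slope.}
Let $T$ be a large integer, to be chosen below. Fix a pivot $j$ so large that
Lemma \ref{l.slope}(1) holds for $Q_{j-1}$ and $G_j$, with the parameters
$\eta,\eta_1,T$. By Lemma \ref{l.blocks}, $\ell$ is a sum of translates $g$ of
$Q_{j-1}$ and $G_j$, plus a non-negative remainder of total mass at most
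$b_0:=4q_{j-1}$.

Fix $k-2C_0\le i\le k$. Call a summand $g$ \emph{bad} if $g(i+1)<e^\eta g(i)$. By
Lemma \ref{l.slope}(1), a bad $g$ satisfies $g(i)\le e^{\eta_1T}g(i-T)$. By
\eqref{e.left},
\[
\sum_{g\text{ bad}}g(i)\le e^{\eta_1T}\ell(i-T)\le\zeta\Sigma,
\qquad\text{where }\zeta:=C_2e^{-(\eta_2-\eta_1)T}.
\]
The other summands satisfy $g(i)\le e^{-\eta}g(i+1)$. Therefore
\begin{equation}\label{e.step}
\ell(i)\le e^{-\eta}\ell(i+1)+\zeta\Sigma+b_0\qquad(k-2C_0\le i\le k).
\end{equation}

\smallskip
\noindent\emph{Step 3: Absorbing $\Sigma$.}
Iterating \eqref{e.step} for $i<k$ gives
$\Sigma\le C_3(\ell(k)+\zeta\Sigma+b_0)$. Choose $T$ so that
$2C_3\zeta\le\min\{1,\delta\}$. Then $\Sigma\le2C_3(\ell(k)+b_0)$. Substituting
this in \eqref{e.step} with $i=k$ proves the proposition, with $b=2b_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ratio}]
By Lemma \ref{l.recurrence}, $\ell_N(k)+\ell_N(k+1)\to\infty$. If
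$\ell_N(k)\to\infty$, then Proposition \ref{p.onesided} gives
\[
\liminf_{i\to\infty}\ell_{N_i}(k+1)/\ell_{N_i}(k)\ge e^\xi.
\]
If $\ell_N(k)$ is bounded, the ratio tends to infinity and the same inequality
holds. The proof of Proposition \ref{p.onesided} uses only Proposition
\ref{p.shape}, Lemma \ref{l.blocks}(1), and properties of the symmetric
polynomials $Q_n$, $G_j$. So it also applies to the walk $(-S_n)$, with $-\xi_N$
in place of $\xi_N$. This gives $\limsup\ell_{N_i}(k+1)/\ell_{N_i}(k)\le e^\xi$.

Suppose $\xi$ is finite. For large $i$, with $N=N_i$,
\[
\tfrac12R_N-|c_N|\ge\cP_{R_N}'(|\xi|+2)-\cP_{R_N}'(|\xi|+1).
\]
The right side tends to infinity by \eqref{e.gap}. So the walk is unbounded above
and below, and by Lemma \ref{l.recurrence} it visits every integer infinitely often.
\end{proof}

\subsection{Generic Points and Tilt (Theorems \ref{t.generic} and \ref{t.tilt})}

\begin{proof}[Proof of Theorem \ref{t.generic}]
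The implications (a)$\Rightarrow$(c)$\Rightarrow$(d) are trivial, and
(b)$\Rightarrow$(c) follows from Theorem \ref{t.ratio}. If (d) holds, then $k$ and
$k+1$ both occur. By Theorem \ref{t.ratio}, every limit point of $\xi_N$ in
$[-\infty,\infty]$ equals $\xi$. This is (b).

It remains to deduce (a) from (b) and (c). We have $\ell_N(0)\to\infty$, and the
measures
\[
\mu_N:=\frac1{\ell_N(0)}\sum_{n=1}^N\delta_{T_\alpha^n(x,0)}
\]
satisfy $\mu_N(\T\times\{k\})\to e^{\xi k}$. So they are vaguely precompact, and
we must show that every limit point $\mu$ equals $\nu_\xi$.

First, $\mu$ has no atoms. Take $M$ different integers $q$ as in
\eqref{e.legendre}, and an open arc $U$ so short that the $M$ arcs $U+q\alpha$ are
disjoint. Each visit to $U\times\{k\}$ is followed, $q$ steps later, by a visit to
$(U+q\alpha)\times\{k-1,k+1\}$. Hence
$M\mu(U\times\{k\})\le e^{\xi(k-1)}+e^{\xi(k+1)}$, and $M$ is arbitrary.

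So $T_\alpha$ is continuous $\mu$-almost everywhere, and $\mu$ is invariant. By the
ergodic decomposition and \cite{ANSS}, $\mu=\int\nu_\eta\,d\pi(\eta)$ for some
measure $\pi$ on $\R$. Then $\int e^{\eta k}d\pi(\eta)=e^{\xi k}$ for $k=0,1,2$.
Thus $\pi$ is a probability measure, and $\int(e^\eta-e^\xi)^2d\pi(\eta)=0$. So
$\mu=\nu_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tilt}]
Apply Theorem \ref{t.generic} to the point $-x$. If $D_N(\alpha,x+I)$ is tilted,
then (d) holds with $e^\xi=\rho(\frac12,0)$. By (c), $\rho(u,v)=e^{2\xi(u-v)}$.
\end{proof}

\subsection{The Criteria (Theorems \ref{t.allx} and \ref{t.main}, Corollary \ref{c.origin})}

\begin{proof}[Proof of Theorem \ref{t.allx}]
By Theorem \ref{t.generic}, equidistribution holds iff $\xi_N\to0$. This means that
for every $\xi>0$, we have $|c_N|<\cP_{R_N}'(\xi)$ for all large $N$, that is,
\begin{equation}\label{e.saddle}
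R_N-2|c_N|>R_N-2\cP_{R_N}'(\xi).
\end{equation}
If \eqref{e.saddle} holds eventually for every $\xi>0$, then the condition in the
theorem follows from Proposition \ref{p.pressure}(1). The converse follows from
Proposition \ref{p.pressure}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} and Corollary \ref{c.origin}]
Let $x=0$. By \eqref{e.exact}, at time $q_n$ the support of the histogram has
length $n$ and center $1+e_n/2$. The supports increase with $N$. So at any time
$q_n\le N\le q_{n+1}$, the support equals the one at time $q_n$ or the one at time
$q_{n+1}$. Hence $R_N$ runs through all large integers, and
\[
c_N=1+\tfrac12e_{R_N}.
\]
Since $\Lambda_K(n)\to\infty$, Theorem \ref{t.main} follows from Theorem
\ref{t.allx}. By \eqref{e.gap}, replacing $c_N$ by $c_N-1$ in the definition of
$\xi_N$ does not affect convergence to a finite limit. So Corollary \ref{c.origin}
follows from Theorem \ref{t.generic}.
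\end{proof}

\subsection{Almost Every Angle (Theorem \ref{t.ae})}
Let $\beta$ be uniformly distributed in $(-1,1)$. Define $E(u):=2m-1/u$, where $2m$
is the even integer nearest to $1/u$. This is minus the even Gauss map of
\cite{Sc}, and
\[
E^n\beta=(-1)^n[0;2m_{n+1},2m_{n+2},\ldots].
\]
The map $E$ preserves the infinite measure $du/(1-u^2)$, because of the
telescoping identity $\sum_{m\ne0}((2m-u)^2-1)^{-1}=(1-u^2)^{-1}$.

The numbers with given digits $m_1,\ldots,m_n$ form an interval, which $E^n$ maps
onto $(-1,1)$. The inverse branch has derivative $\pm(q_n\pm q_{n-1}u)^{-2}$. If
$n$ is a pivot, then $q_n\ge2q_{n-1}$, so this branch has distortion at most $9$.
Every irrational has infinitely many pivots. By the Lebesgue density theorem, a
set $Z$ of positive measure with $E(Z)\subset Z$ therefore has full measure. So $E$
is conservative and ergodic.

\smallskip
\noindent\emph{Equidistribution.}
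Let $n^\pm:=\#\{j\le n:(-1)^j\sgn m_j=\pm1\}$, so that
$n-|e_n|=2\min\{n^+,n^-\}$. The numbers $n^\pm$ count the visits of
$\beta,\ldots,E^{n-1}\beta$ to $(-1,0)$ and to $(0,1)$. Both intervals have
infinite measure. The first $l$ digits of a number form a word $\pm(2,-2,\ldots)$
iff its absolute value exceeds $\frac{2l-1}{2l+1}$. So, up to an error $O(K)$,
$\Lambda_K(n)$ counts the visits to $\{|u|<\frac{2K+1}{2K+3}\}$, which has finite
measure. By Hopf's ratio ergodic theorem, $n^\pm/\Lambda_K(n)\to\infty$ almost
surely, for every $K$. Thus \eqref{e.main} holds.

\smallskip
\noindent\emph{Failure of \eqref{e.DS}.}
Let $j_1<j_2<\cdots$ be the pivots, and let $\mathcal F_i$ be the $\sigma$-algebra
generated by the digits up to index $j_i$. By the distortion bound,
\[
\mathbb P(j_{i+1}-j_i>l\mid\mathcal F_i)\asymp\frac1{l+1}\qquad(l\ge0),
\]
with absolute constants. Hence, for $i\ge2$,
\[
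\mathbb E(\log\log j_{i+1}-\log\log j_i\mid\mathcal F_i)
\le\sum_{l\ge0}\frac{C}{(l+1)(j_i+l)\log j_i}\le\frac{C'}{j_i}.
\]
A series of non-negative adapted random variables converges almost surely on the
event where the series of its conditional expectations converges. Since
$\log\log j_i\to\infty$, we conclude that $\sum1/j_i=\infty$ almost surely. By
L\'evy's conditional Borel--Cantelli lemma, almost surely $j_{i+1}>2j_i$ for
infinitely many $i$. For such $i$, the signs $(-1)^j\sgn m_j$ are all equal for
$j_i\le j\le2j_i$, so $|e_{2j_i}-e_{j_i}|=j_i$. Thus $e_n/n\not\to0$. \qed

\begin{thebibliography}{GMTW}

\bibitem[ABN]{ABN} J. Aaronson, M. Bromberg and H. Nakada,
\emph{Discrepancy skew products and affine random walks}, arXiv:1603.07233.

\bibitem[AK]{AK} J. Aaronson and M. Keane,
\emph{The visits to zero of some deterministic random walks},
Proc. London Math. Soc. (3) \textbf{44} (1982), 535--553.

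\bibitem[ANSS]{ANSS} J. Aaronson, H. Nakada, O. Sarig and R. Solomyak,
\emph{Invariant measures and asymptotics for some skew products},
Israel J. Math. \textbf{128} (2002), 93--134.

\bibitem[ACRT]{ACRT} M. Artigiani, R. Castorrini, D. Ravotti and Y. Tumarkin,
\emph{Maharam--Pollicott--Ruelle resonances and self-similar translation flows on
abelian covers}, arXiv:2607.11482.

\bibitem[ADDS]{ADDS} A. Avila, D. Dolgopyat, E. Duryev and O. Sarig,
\emph{The visits to zero of a random walk driven by an irrational rotation},
Israel J. Math. \textbf{207} (2015), 653--717.

\bibitem[Ba]{Ba} I. M. Banfield,
\emph{Christoffel words and the strong Fox conjecture for two-bridge knots},
arXiv:2212.04561.

\bibitem[CK]{CK} J.-P. Conze and M. Keane,
\emph{Ergodicit\'e d'un flot cylindrique},
S\'eminaire de Probabilit\'es, Univ. Rennes, 1976.

\bibitem[DS]{DS} D. Dolgopyat and O. Sarig,
\emph{Generic points on the staircase and irregularities in uniform distribution},
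arXiv:2609.33590.

\bibitem[GMTW]{GMTW} J. L. Gross, T. Mansour, T. W. Tucker and D. G. L. Wang,
\emph{Log-concavity of combinations of sequences and applications to genus
distributions}, SIAM J. Discrete Math. \textbf{29} (2015).

\bibitem[Ho]{Ho} W. P. Hooper,
\emph{The invariant measures of some infinite interval exchange maps},
Geom. Topol. \textbf{19} (2015); arXiv:1005.1902.

\bibitem[HHW]{HHW} W. P. Hooper, P. Hubert and B. Weiss,
\emph{Dynamics on the infinite staircase},
Discrete Contin. Dyn. Syst. \textbf{33} (2013), 4341--4347.

\bibitem[Hos]{Hos} J. Hoste,
\emph{A note on Alexander polynomials of 2-bridge links}, arXiv:1907.03812.

\bibitem[Hu]{Hu} F. Huveneers,
\emph{Subdiffusive behavior generated by irrational rotations},
Ergodic Theory Dynam. Systems \textbf{29} (2009), 1217--1233.

\bibitem[KP]{KP} P.-V. Koseleff and D. Pecker,
\emph{On Alexander--Conway polynomials of two-bridge links}, arXiv:1301.4937.

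\bibitem[Mi]{Mi} J. Minkus,
\emph{The branched cyclic coverings of 2 bridge knots and links},
Mem. Amer. Math. Soc. \textbf{35} (1982), no.~255.

\bibitem[Na]{Na} H. Nakada,
\emph{Piecewise linear homeomorphisms of type III and the ergodicity of cylinder
flows}, Keio Math. Sem. Rep. \textbf{7} (1982), 29--40.

\bibitem[Ra]{Ra} D. Ralston,
\emph{Substitutions and $\frac12$-discrepancy of $\{n\theta+x\}$}, arXiv:1105.5810.

\bibitem[Sc]{Sc} F. Schweiger,
\emph{Continued fractions with odd and even partial quotients},
Arbeitsber. Math. Inst. Univ. Salzburg \textbf{4} (1982), 59--70.

\end{thebibliography}
\end{document}
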